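\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cc}[1]{\mathcal{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A Short Proof that Tree-Decompositions which Distinguish Tangles can be Refined}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erde showed that the inessential parts of a canonical tree-decomposition distinguishing the $k$-tangles of a graph have torsos of branch-width $<k$. He deduced this from a lemma on abstract separation systems, whose proof applies the tangle-tree duality theorem and then repeatedly prunes and shifts the resulting tree. We prove this lemma in full generality, directly from the definitions. The proof modifies orientations instead of trees. It does not use the duality theorem, and gives the corresponding case of that theorem at no extra cost. We also show that in the analogous result for $k$-blocks the width of a part has to be measured in the ambient graph.
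\end{abstract}

\section{Introduction}
A connected graph is built in a tree-like way from its blocks, and a $2$-connected graph from $3$-connected graphs and cycles. For higher connectivity, Robertson and Seymour \cite{GMX} described the highly connected regions of a graph by its \emph{$k$-tangles}\footnote{Definitions are given in Section \ref{s:back}.} and proved two theorems about them. The first gives a tree-decomposition in which different $k$-tangles lie in different parts. The second, the duality theorem, says that a graph with no $k$-tangle has branch-width $<k$.

Carmesin, Diestel, Hamann and Hundertmark \cite{CDHH} showed that the decomposition in the first theorem can be chosen to be \emph{canonical}, that is, invariant under the automorphisms of the graph. It may then have \emph{inessential} parts, which contain no tangle. Erde \cite{Erde} proved that the conclusion of the duality theorem holds in each of these.

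\begin{theorem}[Erde \cite{Erde}]\label{t:tangle}
Let $k\geq 3$. Every graph $G$ has a canonical tree-decomposition of adhesion $<k$ such that
\begin{itemize}
\item it distinguishes the $k$-tangles of $G$ efficiently;
\item every inessential part has a torso of branch-width $<k$.
\end{itemize}
\end{theorem}

There is a parallel result for $k$-blocks, another notion of a highly connected region.

\begin{theorem}[Erde \cite{Erde}]\label{t:block}
Let $k\geq 3$. Every graph $G$ has a canonical tree-decomposition of adhesion $<k$ such that
\begin{itemize}
\item it distinguishes the $k$-blocks of $G$ efficiently;
\item every inessential part has block-width $<k$ in $G$.
\end{itemize}
\end{theorem}

In \cite{Erde} the last condition is phrased in terms of the torso, but the proof measures width by the separations of $G$, as we do. The distinction matters: if the torso is regarded as a graph in its own right, the statement is false for every $k\geq 8$.

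Both theorems follow from the main result of \cite{Erde}, a lemma about abstract separation systems which appears below as Lemma \ref{l:main}. Erde proves it by applying the duality theorem of Diestel and Oum \cite{DOabstract} to an enlarged family of stars. This gives a tree with the wrong leaves. The leaves are corrected one at a time, by pruning the tree and shifting all its labels. Albrechtsen \cite{Alb} extended the lemma to submodular separation systems, again using the duality theorem and the shifting of trees. The duality theorem itself was proved by shifting and gluing trees. Elbracht, Kneip and Teegen \cite{EKT} simplified that proof, and von Bergen and Diestel \cite{BD} recently derived a version of the theorem from their tangle structure trees.

Our proof uses no duality theorem, and never alters a tree. Suppose we look for a tree over a family $\cc{F}'$ of stars. If every orientation of the separations, consistent or not, includes a star from $\cc{F}'$, then the tree can be grown greedily, and it automatically has the right leaves. Otherwise some orientation avoids $\cc{F}'$, and two explicit operations turn it into a tangle. Each operation is verified by shifting a single star.

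Several ingredients come from earlier work. The first half of this dichotomy is the weak duality theorem of Diestel and Oum \cite{DOweak}, and we claim no novelty for it. As we recall, the idea of growing the tree from a family of stars in which the inverse of every separation reappears is used in a proof of duality by Bowler and Kneip, presented in \cite{Kneip}. Adding a minimal separation to a partial orientation, and shifting onto a separation of least order, are ideas from \cite{GMX,DOabstract,DOgraphs}; see also \cite{BD}. The property (\ref{e:close}) of efficient separations was isolated by Albrechtsen \cite{Alb}, who also used it in \cite{AlbInf} to work with the separations nested with a given star. What we add is the two operations on orientations, Lemmas \ref{l:absorb} and \ref{l:repair}.

Section \ref{s:back} contains the definitions. In Section \ref{s:ref} we state the main lemma, deduce Theorems \ref{t:tangle} and \ref{t:block}, and then prove the lemma. Section \ref{s:torso} gives the example concerning blocks.

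\section{Background material}\label{s:back}
\subsection{Separation systems and tree-decompositions}
All our separations are oriented, so we omit the customary arrows. A \emph{universe} of separations is a lattice $(U,\leq,\vee,\wedge)$ with an order-reversing involution $x\mapsto x^*$. Thus $(x\vee y)^*=x^*\wedge y^*$. An \emph{order function} is a map $x\mapsto |x|$ from $U$ to the non-negative reals with $|x^*|=|x|$ and $|x\vee y|+|x\wedge y|\leq |x|+|y|$. We put $S_k=\{x\in U: |x|<k\}$ and assume, as usual, that this set is finite. Submodularity will be used in the following form:
\begin{equation}\label{e:sub}
\text{if $x,m\in S_k$ and $x\vee m\notin S_k$, then $|x\wedge m|<|m|$.}
\end{equation}
A separation $x$ is \emph{small}, and $x^*$ is \emph{co-small}, if $x\leq x^*$. It is \emph{degenerate} if $x=x^*$. A \emph{star} is a set of non-degenerate separations such that $x\leq y^*$ for any two distinct elements $x,y$.

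The separations of a finite graph $G=(V,E)$ are the pairs $(A,B)$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$. They form a universe in which $(A,B)\leq (C,D)$ if $A\subseteq C$ and $B\supseteq D$, with $(A,B)^*=(B,A)$ and $|(A,B)|=|A\cap B|$.

In a tree-decomposition $(T,(V_t)_{t\in T})$ of $G$, an oriented edge $(t',t)$ \emph{induces} the separation $(A,B)$ in which $A$ and $B$ are the unions of the parts on the side of $t'$ and of $t$, respectively. Its \emph{adhesion set} is $A\cap B=V_{t'}\cap V_t$. The \emph{adhesion} of the decomposition is the largest size of such a set. The \emph{torso} of $V_t$ arises from $G[V_t]$ by making the adhesion sets of the edges at $t$ complete.

\subsection{Duality of tree-decompositions}\label{s:dual}
An \emph{orientation} is a set $O\subseteq S_k$ containing exactly one element of $\{x,x^*\}$ for each $x\in S_k$. It is \emph{consistent} if there are no $x<y$ with $x\neq y^*$ and $x^*,y\in O$. It \emph{avoids} a family $\cc{F}$ if it has no subset in $\cc{F}$. An \emph{$\cc{F}$-tangle} is a consistent orientation that avoids $\cc{F}$. A \emph{profile} is a consistent orientation that avoids
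\[
\cc{P}_k=\{\{x,y,(x\vee y)^*\}\subseteq S_k : x,y\in S_k\}.
\]
So a profile containing $x$ and $y$ contains $x\vee y$ whenever this lies in $S_k$.

If $S_k$ has a degenerate element $d$, then $\{d\}\in\cc{P}_k$ and there are no profiles. We therefore assume that $S_k$ has no degenerate element. For a graph this means $|V|\geq k$.\footnote{A graph with fewer than $k$ vertices has no $k$-tangle or $k$-block and has width $<k$, witnessed by a single edge labelled $(V,V)$. The trivial decomposition then satisfies Theorems \ref{t:tangle} and \ref{t:block}.} A set $L\subseteq S_k$ is \emph{down-closed} if $x\in L$ whenever $x\in S_k$ and $x\leq y\in L$. A down-closed orientation is consistent, and a consistent orientation containing all small elements of $S_k$ is down-closed.

An \emph{$S_k$-tree} $(T,\alpha)$ is a finite tree whose oriented edges have labels in $S_k$, with $\alpha(t,t')=\alpha(t',t)^*$. We write $\sigma_t=\{\alpha(t',t): t't\in E(T)\}$. The tree is \emph{over} $\cc{F}$ if $\sigma_t\in\cc{F}$ for all $t$, and \emph{irredundant} if distinct edges pointing to the same node have distinct labels. If $\ell$ is a leaf with neighbour $t$, then $\alpha(\ell,t)$ is a \emph{leaf separation}. The definition of a star shows that in an irredundant $S_k$-tree over stars
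\begin{equation}\label{e:mono}
\alpha(t_0,t_1)\leq\alpha(t_1,t_2)\leq\dots\leq\alpha(t_{n-1},t_n)\quad\text{for every path $t_0t_1\dots t_n$.}
\end{equation}
Any orientation $O$ directs the edges of an $S_k$-tree. Since there is a sink, $\sigma_t\subseteq O$ for some node $t$. We then say that $t$ \emph{contains} $O$.

Let $\cc{F}$ be a family of stars in $S_k$ with $\{x\}\in\cc{F}$ for every co-small $x\in S_k$. Then every orientation avoiding $\cc{F}$ contains all small elements of $S_k$, and so every $\cc{F}$-tangle is down-closed. Let $r\in S_k$ with $\{r^*\}\notin\cc{F}$. A separation $m\in S_k$ \emph{emulates} $r$ if $m\geq r$ and $z\vee m\in S_k$ for all $z\geq r$ in $S_k$. The family $\cc{F}$ is \emph{closed under shifting} if, for all such $r$ and $m$, every $\rho\in\cc{F}$ with $r^*\notin\rho$, and every $x\in\rho$ with $x\geq r$, it contains
\[
\rho(x,m):=\{x\vee m\}\cup\{y\wedge m^* : y\in\rho\setminus\{x\}\}.
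\]
We call $\cc{F}$ \emph{admissible} if it contains the co-small singletons and is closed under shifting.\footnote{The definitions in \cite{DOgraphs,Erde} also require that $r$ be non-trivial and that $\cc{F}$ be standard. Both are automatic here, as trivial separations are small. Every family allowed in the main lemma of \cite{Erde} is admissible.} We shall use closure under shifting only as follows.

\begin{lemma}\label{l:shift}
Let $\cc{F}$ be admissible, and let $x\in\rho\in\cc{F}$ with $x^*\notin\rho$ and $\{x^*\}\notin\cc{F}$. If $m\in S_k$ and $z\vee m\in S_k$ for all $z\geq x$ in $S_k$, then $\rho(x,m)\in\cc{F}$.
\end{lemma}
\begin{proof}
The separation $x\vee m$ emulates $x$. Moreover $\rho(x,x\vee m)=\rho(x,m)$, since $y\leq x^*$ for all $y\in\rho\setminus\{x\}$.
\end{proof}

A \emph{$k$-tangle} of a graph $G$ is an orientation of $S_k$ which avoids
\[
\cc{T}_k=\{\{(A_1,B_1),(A_2,B_2),(A_3,B_3)\}\subseteq S_k : G[A_1]\cup G[A_2]\cup G[A_3]=G\},
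\]
where the three separations need not be distinct. As $\cc{P}_k\subseteq\cc{T}_k$, every $k$-tangle is a profile. Let $\cc{T}_k^*$ be the set of stars in $\cc{T}_k$. For the applications to graphs we need the following elementary facts from \cite[Section 4]{DOgraphs}, valid for $|V|\geq k\geq 3$. The family $\cc{T}_k^*$ is admissible, its tangles are the $k$-tangles, and $G$ has branch-width $<k$ if and only if it has an $S_k$-tree over $\cc{T}_k^*$.

\subsection{Canonical tree-decompositions distinguishing tangles}
A separation $s$ \emph{distinguishes} two profiles if one contains $s$ and the other $s^*$. It does so \emph{efficiently} if no separation of smaller order distinguishes them. Given a set $\phi$ of profiles, $s$ is \emph{$\phi$-essential} if it distinguishes two members of $\phi$ efficiently. A tree-decomposition \emph{distinguishes $\phi$ efficiently} if every two members of $\phi$ are distinguished efficiently by a separation it induces. We view a tree-decomposition of adhesion $<k$ as an $S_k$-tree, labelled by the induced separations. A node $t$, and its part $V_t$, are \emph{inessential} if $t$ contains no member of $\phi$.

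The decompositions to be refined come from \cite[Theorem 4.4]{CDHH}, together with the passage from nested separations to tree-decompositions in \cite{CDHS}.

\begin{theorem}[\cite{CDHH,CDHS}]\label{t:canon}
Let $\phi$ be a set of profiles of $S_k$ in a graph $G$ which is invariant under the automorphisms of $G$. Then $G$ has a canonical tree-decomposition that distinguishes $\phi$ efficiently, and whose edges induce pairwise distinct $\phi$-essential separations.
\end{theorem}

A \emph{$k$-block} is a maximal set $b$ of at least $k$ vertices no two of which are separated by fewer than $k$ other vertices. We identify it with the profile $\{(A,B)\in S_k: b\subseteq B\}$. For $k\geq3$ and any family $\cc{G}\supseteq\cc{P}_k$, Diestel, Eberenz and Erde \cite{DEE} construct an admissible family $\cc{G}^*$ with the same tangles as $\cc{G}$, by uncrossing the members of $\cc{G}$ and closing under shifting. In particular they obtain an admissible family $\cc{B}_k^*$, depending on $G$, whose tangles are the $k$-blocks. The graph $G$ has \emph{block-width $<k$} if it has an $S_k$-tree over $\cc{B}_k^*$. A part $V_t$ has \emph{block-width $<k$ in $G$} if $G$ has an $S_k$-tree over $\cc{B}_k^*\cup\{\{s^*\}:s\in\sigma_t\}$ in which every $s\in\sigma_t$ is a leaf separation.

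\section{Refining a tree-decomposition}\label{s:ref}
We can now state Erde's lemma. We allow $\sigma$ to be empty, in which case it is the duality theorem for $\cc{F}$.

\begin{lemma}\label{l:main}
Let $U$ be a universe with an order function, and let $\cc{F}$ be an admissible family of stars in $S_k$ such that the set $\phi$ of $\cc{F}$-tangles consists of profiles. Let $\sigma\subseteq S_k$ be a star of $\phi$-essential separations, and put $\cc{F}'=\cc{F}\cup\{\{s^*\}:s\in\sigma\}$. Then exactly one of the following holds:
\begin{itemize}
\item there is an $\cc{F}'$-tangle, that is, an $\cc{F}$-tangle which includes $\sigma$;
\item there is an irredundant $S_k$-tree over $\cc{F}'$ in which every $s\in\sigma$ is a leaf separation.
\end{itemize}
\end{lemma}

Before proving the lemma we derive its consequences, along the lines of \cite{Erde}. Taking $\cc{F}=\cc{G}^*$ below gives the general refinement theorem of that paper.

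\begin{corollary}\label{c:refine}
Let $\cc{F}$ be an admissible family of stars in the system $S_k$ of a graph $G$. Suppose that the set $\phi$ of $\cc{F}$-tangles consists of profiles and is invariant under the automorphisms of $G$. Then there is an irredundant $S_k$-tree over stars such that
\begin{itemize}
\item some canonical subset of its labels distinguishes $\phi$ efficiently;
\item every node $t$ either contains a member of $\phi$ or satisfies $\sigma_t\in\cc{F}$.
\end{itemize}
\end{corollary}
\begin{proof}
Start with the decomposition from Theorem \ref{t:canon}. For an inessential node $t$, Lemma \ref{l:main} with $\sigma=\sigma_t$ gives a tree $T_t$. No $s\in\sigma_t$ is small, since $s^*$ lies in an $\cc{F}$-tangle. So by (\ref{e:mono}) each such $s$ is the leaf separation of exactly one leaf $\ell_s$ of $T_t$. No two of these leaves are adjacent, as $\sigma_t$ does not contain both $s$ and $s^*$. Replace $t$ by $T_t-\{\ell_s:s\in\sigma_t\}$, and attach the edge that pointed to $t$ with label $s$ to the former neighbour of $\ell_s$. The new nodes have their stars in $\cc{F}$, and no other star changes. Do this for every inessential node.
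\end{proof}

\begin{proof}[Proof of Theorem \ref{t:block}]
Apply Theorem \ref{t:canon} to the set of $k$-blocks, and Lemma \ref{l:main} with $\cc{F}=\cc{B}_k^*$ and $\sigma=\sigma_t$ to each inessential node $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tangle}]
Apply Theorem \ref{t:canon} to the set of $k$-tangles, and let $H$ be the torso of an inessential part $V_t$. We may assume that $|V_t|\geq k$, since the branch-width of $H$ is at most $|V_t|$. Take the tree given by Lemma \ref{l:main} for $\cc{F}=\cc{T}_k^*$ and $\sigma=\sigma_t$, and replace each label $(C,D)$ by $(C\cap V_t,D\cap V_t)$.

For $s=(A,B)\in\sigma_t$ let $\ell_s$ be a leaf with leaf separation $s$. By (\ref{e:mono}), every edge pointing away from $\ell_s$ had a label $(C,D)$ with $A\cap B\subseteq A\subseteq C$. Hence the new labels are separations of $H$. They have order $<k\leq |V_t|$, so they are non-degenerate, and at each node they still form a star.

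It remains to check that the first sides in each star cover $H$. They cover $G[V_t]$, because the old star was either in $\cc{T}_k^*$ or of the form $\{(B,A)\}$ with $V_t\subseteq B$. They also cover the complete graph on $A\cap B$ for each $s=(A,B)\in\sigma_t$. This is clear at $\ell_s$, and every other node is the head of an edge pointing away from $\ell_s$. So $H$ has an $S_k$-tree over its own family $\cc{T}_k^*$, and thus has branch-width $<k$.
\end{proof}

Canonicity played no role in bounding the width. As in \cite{Erde}, the same bounds hold for every tree-decomposition whose edges induce distinct $\phi$-essential separations.

\subsection{Proof of Lemma \ref{l:main}}
We begin with weak duality. Note that the orientations in the next three lemmas need not be consistent.

\begin{lemma}\label{l:weak}
If no orientation avoids a family $\cc{H}$ of stars in $S_k$, then there is an irredundant $S_k$-tree over $\cc{H}$.
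\end{lemma}
\begin{proof}
We may assume that $\cc{H}$ is minimal such that no orientation avoids it. Let $x\in\rho\in\cc{H}$. By minimality, some orientation includes $\rho$ and no other member of $\cc{H}$. Replace $x$ by $x^*$ in this orientation. The result includes some $\rho_x\in\cc{H}$, and necessarily $x\notin\rho_x$ and $x^*\in\rho_x$. As $\rho_x$ is a star, its elements other than $x^*$ are strictly below $x$.

Start with a root, and assign to it any star in $\cc{H}$. Whenever the star assigned to a node $t$ has an element $x$ which does not yet label an edge pointing to $t$, attach a new node $t'$ with $\alpha(t',t)=x$, and assign $\rho_x$ to $t'$. The labels of the edges pointing towards the root decrease strictly as we move away from it. So the process stops, and it stops with the required tree.
\end{proof}

Now let $\cc{F}$ and $\phi$ be as in Lemma \ref{l:main}. Our first operation makes an orientation agree with everything below an essential separation.

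\begin{lemma}\label{l:absorb}
Let $O$ be an orientation avoiding $\cc{F}$, and let $s\in O$ be $\phi$-essential. Then some orientation $O'$ avoiding $\cc{F}$ contains every $x\leq s$ in $S_k$, and every $x\leq s^*$ in $O$.
\end{lemma}
\begin{proof}
Let $s$ distinguish $P,Q\in\phi$ efficiently, with $s^*\in P$ and $s\in Q$. Then
\begin{equation}\label{e:close}
x\vee s\in S_k\quad\text{for all $x\in S_k\setminus P$.}
\end{equation}
For otherwise $|x\wedge s|<|s|$ by (\ref{e:sub}). But $x\wedge s$ then distinguishes $P$ and $Q$: it lies in the down-closed set $Q$, and its inverse $x^*\vee s^*$ lies in the profile $P$.

So we can define $\pi\colon S_k\to S_k$ by
\[
\pi(x)=\begin{cases} x\vee s&\text{if $x\notin P$,}\\ x\wedge s^*&\text{if $x\in P$.}\end{cases}
\]
Since $\pi(x^*)=\pi(x)^*$, the set $O'=\pi^{-1}(O)$ is an orientation. If $x\leq s$, then $\pi(x)$ is either $s$ or the small separation $x\wedge s^*$, so $x\in O'$. If $x\leq s^*$, then $x\in P$ and $\pi(x)=x$, so $x\in O'$ whenever $x\in O$.

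Suppose that $O'$ includes some $\rho\in\cc{F}$. As $P$ avoids $\cc{F}$, there is an $x\in\rho\setminus P$, and $\{x^*\}\notin\cc{F}$. As $P$ is down-closed, it contains all other elements of $\rho$ and no $z\geq x$. Hence $\pi(\rho)=\rho(x,s)$, which lies in $\cc{F}$ by (\ref{e:close}) and Lemma \ref{l:shift}. But $\pi(\rho)\subseteq O$, a contradiction.
\end{proof}

The second operation removes the remaining inconsistencies.

\begin{lemma}\label{l:repair}
Every down-closed subset $L$ of an orientation avoiding $\cc{F}$ extends to an $\cc{F}$-tangle.
\end{lemma}
\begin{proof}
We may assume that $L$ is maximal among the down-closed sets that lie in some orientation avoiding $\cc{F}$. Let $O$ be such an orientation for $L$. If $L=O$ we are done, so suppose not. Choose $m\in O\setminus L$ of least order, and a minimal element $r$ of $S_k\setminus L$ with $r\leq m$. Then $L\cup\{r\}$ is down-closed, so $r\notin O$. In particular $r$ is not small. We claim that
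\begin{equation}\label{e:emul}
x\vee m\in S_k\quad\text{for all $x\geq r$ in $S_k$.}
\end{equation}
For otherwise $|x\wedge m|<|m|$ by (\ref{e:sub}), so $x\wedge m$ or its inverse lies in $L$ by the choice of $m$. But $r\leq x\wedge m$ and $m^*\leq (x\wedge m)^*$, and $L$ contains neither $r$ nor $m^*$.

Let
\[
X=\{x\in S_k: x\geq r\text{ and }x\vee m\in O\},\qquad O'=(O\setminus\{x^*:x\in X\})\cup X.
\]
As $r$ is not small, $X$ contains no separation together with its inverse, so $O'$ is an orientation. It contains $r$, since $r\vee m=m$. It includes $L$: if $x\in X$, then $(x\vee m)^*\notin L$, and hence $x^*\notin L$.

By the maximality of $L$, therefore, $O'$ includes some $\rho\in\cc{F}$. As $O$ avoids $\cc{F}$, there is an $x\in\rho\setminus O$, and $\{x^*\}\notin\cc{F}$. Then $x\in X$, so $x\geq r$ and $x\vee m\in O$. Every other $y\in\rho$ satisfies $y^*\geq x\geq r$ and $y^*\notin X$. So $y^*\vee m\notin O$, which by (\ref{e:emul}) means that $y\wedge m^*\in O$. Thus $\rho(x,m)\subseteq O$. But $\rho(x,m)\in\cc{F}$ by (\ref{e:emul}) and Lemma \ref{l:shift}, a contradiction.
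\end{proof}

\begin{proof}[Proof of Lemma \ref{l:main}]
The two outcomes exclude each other, because every orientation is contained in some node of every $S_k$-tree.

Suppose that some orientation avoids $\cc{F}'$, so that it avoids $\cc{F}$ and includes $\sigma$. Apply Lemma \ref{l:absorb} for each $s\in\sigma$ in turn. Since $\sigma$ is a star, the step for $s$ removes nothing that lies at or below another element of $\sigma$. We thus obtain an orientation which avoids $\cc{F}$ and includes the down-closed set $\{x\in S_k: x\leq s\text{ for some }s\in\sigma\}$. By Lemma \ref{l:repair} this set extends to an $\cc{F}$-tangle.

If no orientation avoids $\cc{F}'$, Lemma \ref{l:weak} gives an irredundant $S_k$-tree over $\cc{F}'$. Given $s\in\sigma$, choose $P\in\phi$ with $s^*\in P$, and a node $t$ with $\sigma_t\subseteq P$. As $P$ is down-closed, it includes $\sigma\setminus\{s\}$, so its only subset in $\cc{F}'$ is $\{s^*\}$. Hence $\sigma_t=\{s^*\}$, and $t$ is a leaf with leaf separation $s$.
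\end{proof}

\section{The torsos of block-distinguishing tree-decompositions}\label{s:torso}
For tangles, a decomposition of a part by separations of $G$ restricts to a decomposition of its torso of the same kind. For blocks this fails, whichever canonical tree-decomposition we start from.

\begin{proposition}\label{p:example}
For every $k\geq 8$ there is a graph in which every canonical tree-decomposition of adhesion $<k$ that distinguishes the $k$-blocks has an inessential part whose torso is the complete graph on $k$ vertices.
\end{proposition}

This torso is a $k$-block of itself, so as a graph it does not have block-width $<k$.

\begin{proof}
Take an independent set $Z=\{1,\dots,k\}$ and three cliques $K_1,K_2,K_3$ on $2(k-1)$ vertices each, all disjoint. For $i=1,2,3$ let $Z_i=Z\setminus\{i\}$, split $K_i$ into pairs indexed by $Z_i$, and join each $z\in Z_i$ to both vertices of its pair. Then $s_i=(K_i\cup Z_i,V\setminus K_i)$ is a separation of order $k-1$. A vertex of $Z$ has degree at most $6\leq k-2$, so it lies in no $k$-block. The $k$-blocks are therefore $K_1$, $K_2$ and $K_3$.

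Let $(A,B)$ have order $<k$, with $K_1\subseteq A$ and $K_2\subseteq B$. Suppose first that $K_3\subseteq B$. Each $z\in Z_1$ has two neighbours in $K_1$ and at least two in $K_2\cup K_3$, so $A\cap B$ contains either $z$ or two of its neighbours. The $k-1$ vertices of $Z_1$ have disjoint closed neighbourhoods. Hence $A\cap B=Z_1$, and so $(A,B)=s_1$. If $K_3\subseteq A$, then similarly $(B,A)=s_2$. A tree-decomposition as in the statement thus induces $s_1$ or $s_2$. As an automorphism permutes the $s_i$ cyclically, it induces all three.

Any two vertices of $Z$ lie in a common adhesion set $Z_i$. By the Helly property of subtrees, some part $V_t$ includes $Z$. Since $i\notin K_i\cup Z_i$, the edge inducing $s_i$ points towards $t$, so $V_t$ misses $K_i$. Hence $V_t=Z$, and this part is inessential. Finally, $Z_i$ lies in every part on the path from $t$ to the tail of that edge, and so in the adhesion set of an edge at $t$. The torso of $V_t$ is therefore complete.
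\end{proof}

\end{document}
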